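\documentclass[final,3p,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\adj}{adj}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\l}{\lambda}
\newcommand{\ol}{\overline}
\def\bC{\mathbb{C}}
\def\bD{\mathbb{D}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\fH{\mathfrak{H}}
\newcommand{\LL}[1]{L^{#1}([0,1];\bC^{2\times2})}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Bari basis criterion \\
for $2 \times 2$ Dirac-type operators}
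\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $L_U(Q)$ generated in $L^2([0,1];\bC^2)$ by the expression
$$
 -iB^{-1}y' + Q(x)y, \qquad B=\diag(b_1,b_2), \quad b_1<0<b_2,
$$
with an off-diagonal potential $Q\in L^p$, $p\in[1,2]$, and strictly regular boundary conditions. Let $\{f_n\}$ be a normalized system of its root vectors and $\{g_n\}$ the biorthogonal system. A.A.~Lunyov proved that $\{\|f_n-g_n\|\}$ belongs to $\ell^{p'}$ (to $c_0$ if $p=1$) exactly when $L_U(0)$ is self-adjoint. For $p=2$ this is a criterion for the Bari basis property.

We give a short self-contained proof. Its main point is that every Riesz projection of $L_U(0)$ is a norm limit of unitary conjugates of projections onto distant eigenvalues. No distinction between rational and irrational $b_2/b_1$ is needed. Equidistribution, transformation operators and the Riesz basis theorem are not used.
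\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

Let $b_1<0<b_2$. We deal with the Dirac-type system
\begin{equation} \label{eq:system}
 \cL y := -iB^{-1}y' + Q(x)y = \l y, \qquad y=\col(y_1,y_2), \qquad x\in[0,1],
\end{equation}
with coefficients
$$
 B=\begin{pmatrix} b_1&0\\0&b_2\end{pmatrix}, \qquad
 Q=\begin{pmatrix} 0&Q_{12}\\Q_{21}&0\end{pmatrix}\in\LL{1},
$$
and with \textbf{regular} boundary conditions, written in their canonical form
\begin{equation} \label{eq:cond}
 y_1(0)+by_2(0)+ay_1(1)=0, \quad dy_2(0)+cy_1(1)+y_2(1)=0, \qquad u:=ad-bc\ne0.
\end{equation}
The operator $L_U(Q)$ acts in $\fH:=L^2([0,1];\bC^2)$ as $\cL$. Its domain consists of the absolutely continuous $y$ that satisfy~\eqref{eq:cond} and $\cL y\in\fH$. The eigenvalues of $L_U(0)$ are the zeros of
\begin{equation} \label{eq:Delta}
 \Delta_0(\l) := d+ue_1+e_2+ae_1e_2, \qquad e_j=e_j(\l):=e^{ib_j\l}.
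\end{equation}
Conditions~\eqref{eq:cond} are \textbf{strictly regular} if these zeros, listed with multiplicity, are at mutual distances bounded away from zero once finitely many of them are discarded.

Regular problems for first order systems go back to G.D.~Birkhoff and R.E.~Langer~\cite{BL}. M.M.~Malamud and L.L.~Oridoroga~\cite{MO} proved completeness of the root vectors for summable potentials. For the Dirac operator with $Q\in L^2$, P.~Djakov and B.~Mityagin~\cite{DM10,DM12} showed that the Riesz projections of $L_U(Q)$ and $L_U(0)$ are quadratically close. The Riesz basis property for $Q\in L^1$ and strictly regular conditions is due to A.M.~Savchuk and A.A.~Shkalikov~\cite{SS} for the Dirac operator, and to A.A.~Lunyov and M.M.~Malamud~\cite{LM16} for system~\eqref{eq:system}.

A stronger property is that of being a \textbf{Bari basis}, that is, a basis $\{f_n\}$ with $\sum_n\|f_n-\psi_n\|^2<\infty$ for some orthonormal basis $\{\psi_n\}$. The following criterion was obtained in~\cite{LM20} when $b_2/b_1\in\mathbb Q$ or $abcd=0$, and by Lunyov~\cite{L} in general.

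\begin{theorem}[\cite{L}] \label{th:bari}
Suppose that $Q\in\LL{2}$ and that conditions~\eqref{eq:cond} are strictly regular. If $L_U(0)$ is self-adjoint, then every normalized system of root vectors of $L_U(Q)$ is a Bari basis in $\fH$. Otherwise none of them is.
\end{theorem}

This is the case $p=2$ of the main result of~\cite{L}, which is Theorem~\ref{th:main} below. The proof in~\cite{L} reduces the problem to $Q=0$ by means of the Riesz basis theorem and of the eigenfunction estimates of~\cite{LM22}. Those estimates rest on transformation operators and, in their sup-norm form, on the Carleson--Hunt theorem. The case $Q=0$ is then split according to the coefficients $a,b,c,d$ and the rationality of $b_2/b_1$, and the irrational case is settled with Weyl's equidistribution theorem.

Our purpose is to derive the whole of Theorem~\ref{th:main} from the explicit Green's function of $L_U(0)$. None of the results on Dirac-type operators mentioned above is assumed.

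\section{Definitions and formulation of the main result}

We write $(\cdot,\cdot)$ for the inner product in $\fH$, $\|\cdot\|$ for the norm of vectors and operators in $\fH$, and $|\cdot|$ for the operator norm of a matrix. A \emph{normalized system of root vectors} is a union of bases of all root subspaces, consisting of unit vectors. We keep the notation of~\cite{L}: the symbol $(\ell^p)^*$ means $\ell^{p'}$, $1/p+1/p'=1$, for $p\in(1,2]$, and it means $c_0$ for $p=1$.

\begin{definition}[\cite{L}]
Let $\{f_n\}$ be a complete minimal system of unit vectors with biorthogonal system $\{g_n\}$. It is a \textbf{Bari $(\ell^p)^*$-sequence} if $\{\|f_n-g_n\|\}\in(\ell^p)^*$.
\end{definition}

\begin{theorem}[\cite{L}] \label{th:main}
Suppose that $Q\in\LL{p}$, $p\in[1,2]$, and that conditions~\eqref{eq:cond} are strictly regular. Then the following are equivalent:
\begin{enumerate}
\item[(i)] some normalized system of root vectors of $L_U(Q)$ is a Bari $(\ell^p)^*$-sequence;
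\item[(ii)] every such system is a Bari $(\ell^p)^*$-sequence;
\item[(iii)] $L_U(0)$ is self-adjoint;
\item[(iv)] with $\beta:=-b_2/b_1$,
\begin{equation} \label{eq:abcd}
 |a|^2+\beta|b|^2=1, \qquad |c|^2+\beta|d|^2=\beta, \qquad a\ol c+\beta b\ol d=0.
\end{equation}
\end{enumerate}
\end{theorem}

By~\cite[Theorem VI.3.2]{GK}, a complete system of unit vectors is a Bari basis if and only if it has a biorthogonal system quadratically close to it. So Theorem~\ref{th:bari} follows by taking $p=2$.

Here is the plan of the proof. If $P_n=(\cdot,g_n)f_n$ is a rank one Riesz projection of $L_U(Q)$, then $\|f_n-g_n\|=\|P_n-P_n^*\|$. A Neumann series shows that $P_n$ is $(\ell^p)^*$-close to the corresponding projection $P_n^0$ of $L_U(0)$ (Section~\ref{sec:perturbed}). Finally, shifting $\l$ by an almost period of $e_1$ and $e_2$ nearly reproduces the resolvent of $L_U(0)$, up to unitary conjugation. Hence the $P_n^0$ can be asymptotically orthogonal projections only if \emph{each of them} is orthogonal (Section~\ref{sec:c0}).

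This use of almost periods is the new step. The other techniques are known. Comparison of Riesz projections through a resolvent series follows~\cite{DM10,DM12}, and it is familiar in the theory of Dirac operators that the second iterate of the perturbation is small even if the first is not. Completeness is deduced from a bound on the Green's function in the classical way; for the Dirac operator see~\cite{SaSa}. The lower bound for $\Delta_0$ in Lemma~\ref{lem:G0} is the standard one for almost periodic functions~\cite[Chapter VI]{Lev}.

Besides elementary complex analysis and the Hausdorff--Young inequality, we use the following facts (see~\cite[Sections I.4.6 and III.6]{K}). The resolvent $R(\l)=(L-\l)^{-1}$ of an operator with compact resolvent is meromorphic, and its principal part at an eigenvalue takes values in the root subspace. The Riesz projection $-\frac1{2\pi i}\oint R(\l)\,d\l$ commutes with $L$, maps onto the sum of the root subspaces of the enclosed eigenvalues, and annihilates all other root subspaces. Two projections at distance less than $1$ have equal ranks.

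\section{Strictly regular boundary conditions and the unperturbed resolvent}

From now on conditions~\eqref{eq:cond} are strictly regular. Let $\mu_1,\mu_2,\ldots$ be the distinct zeros of $\Delta_0$. (That there are infinitely many is classical; it also follows from Proposition~\ref{prop:proj}(i).) All but finitely many of them are simple, and we can fix $r>0$ such that $|\mu_n-\mu_m|>4r$ for $n\ne m$. Put
$$
 \bD_n:=\{\l:|\l-\mu_n|<r\}, \qquad \Omega:=\bC\setminus\bigcup\nolimits_n\bD_n, \qquad
 E(x)=E(x,\l):=e^{i\l xB}.
$$

Conditions~\eqref{eq:cond} read $Cy(0)+Dy(1)=0$, where
$$
 C=\begin{pmatrix}1&b\\0&d\end{pmatrix}, \quad
 D=\begin{pmatrix}a&0\\c&1\end{pmatrix}; \qquad
 M:=C+DE(1)=\begin{pmatrix}1+ae_1&b\\ce_1&d+e_2\end{pmatrix}, \quad \det M=\Delta_0.
$$
For $f\in L^1$, the solutions of $-iB^{-1}y'-\l y=f$ are $y(x)=E(x)\bigl(y(0)+i\int_0^xE(-t)Bf(t)\,dt\bigr)$. If $\Delta_0(\l)\ne0$, exactly one of them satisfies~\eqref{eq:cond}. It is $y(x)=\int_0^1G_0(x,t,\l)f(t)\,dt$, where
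\begin{equation} \label{eq:G0}
 G_0(x,t,\l)=\frac{i}{\Delta_0(\l)}\,E(x,\l)\,N_\pm(\l)\,E(-t,\l)\,B,
\end{equation}
with the sign $+$ for $t\le x$ and $-$ for $t>x$. Here $N_+=(\adj M)\,C$ and $N_-=N_+-\Delta_0I_2$, that is,
\begin{equation} \label{eq:N}
 N_+=\begin{pmatrix}d+e_2&be_2\\-ce_1&d+ue_1\end{pmatrix}, \qquad
 N_-=\begin{pmatrix}-e_1(u+ae_2)&be_2\\-ce_1&-e_2(1+ae_1)\end{pmatrix}.
\end{equation}
Thus $G_0$ is the kernel of $R_0(\l):=(L_U(0)-\l)^{-1}$. Let $P_n^0$ be the Riesz projection of $L_U(0)$ for the eigenvalue $\mu_n$. At a zero of $\Delta_0$ the matrices $N_+$ and $N_-$ coincide and are singular. Taking the residue of~\eqref{eq:G0} at a simple zero, we see that $P_n^0$ \emph{has rank one for all large} $n$.

\begin{lemma} \label{lem:G0}
The points $\mu_n$ lie in a horizontal strip, and there is a constant $K$ such that $|G_0(x,t,\l)|\le K$ for all $x,t\in[0,1]$ and $\l\in\Omega$.
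\end{lemma}

\begin{proof}
By~\eqref{eq:G0} and~\eqref{eq:N}, each entry of $\Delta_0G_0$ is a combination, with bounded coefficients, of at most two exponentials $e^{i\l(\theta_1b_1+\theta_2b_2)}$ with $\theta_1,\theta_2\in[0,1]$. Since $\theta_1b_1+\theta_2b_2\in[b_1,b_2]$, their moduli do not exceed $\max(|e_1|,|e_2|)$. So it suffices to bound $|\Delta_0|/\max(|e_1|,|e_2|)$ from below on $\Omega$.

Uniformly in $\Re\l$, we have $\Delta_0/e_1\to u\ne0$ as $\Im\l\to+\infty$ and $\Delta_0/e_2\to1$ as $\Im\l\to-\infty$. This gives the bound, and the absence of zeros, outside a strip. If the bound failed inside the strip, there would be $\l_k\in\Omega$ with $\Delta_0(\l_k)\to0$ and $e_j(\l_k)\to\omega_j\ne0$, $j=1,2$. Then $\Delta_0(\l_k+z)$ would converge locally uniformly to
$$
 d+u\omega_1e^{ib_1z}+\omega_2e^{ib_2z}+a\omega_1\omega_2e^{i(b_1+b_2)z},
$$
which vanishes at $z=0$ but not identically. By Hurwitz's theorem, $\Delta_0$ would have zeros at distance $o(1)$ from $\l_k$, contrary to $\l_k\in\Omega$.
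\end{proof}

\begin{lemma} \label{lem:sa}
The operator $L_U(0)$ is self-adjoint if and only if it is symmetric, and this happens if and only if~\eqref{eq:abcd} holds.
\end{lemma}

\begin{proof}
The first claim holds because the resolvent set of $L_U(0)$ meets both open half-planes. For the second, put
$$
 A=\begin{pmatrix}a&b\\c&d\end{pmatrix}, \qquad \Theta=\begin{pmatrix}1&0\\0&\beta\end{pmatrix}, \qquad
 v=\binom{y_1(1)}{y_2(0)}, \qquad w=\binom{y_1(0)}{y_2(1)}.
$$
Conditions~\eqref{eq:cond} say that $w=-Av$, and $v\in\bC^2$ is arbitrary. Integration by parts gives $2|b_1|\Im(L_U(0)y,y)=v^*\Theta^{-1}v-w^*\Theta^{-1}w$. So symmetry means $A^*\Theta^{-1}A=\Theta^{-1}$. On taking inverses this becomes $A\Theta A^*=\Theta$, which is~\eqref{eq:abcd}.
\end{proof}

\section{The resolvent and the Riesz projections of the perturbed operator} \label{sec:perturbed}

Let $Q\in\LL{p}$, $p\in[1,2]$. Fix $h$ so large that the annuli $\cA_n:=\{\l:r\le|\l-\mu_n|\le2r\}$ lie in the set
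$$
 S:=\{\l\in\Omega:|\Im\l|\le h\}.
$$
These annuli are pairwise disjoint. Integrals over subsets of $S$ are taken with respect to area.

For bounded matrix kernels on $[0,1]^2$ put $\|X\|_\infty:=\sup_{x,t}|X(x,t)|$ and
$$
 (X\circ Y)(x,t):=\int_0^1X(x,s)Q(s)Y(s,t)\,ds.
$$
This product is associative, and $\|X\circ Y\|_\infty\le\|Q\|_1\|X\|_\infty\|Y\|_\infty$. For $\l\in\Omega$ let $H:=G_0\circ G_0$.

\begin{lemma} \label{lem:H}
We have $\|H(\cdot,\cdot,\l)\|_\infty\to0$ as $\l\to\infty$ in $\Omega$. If $p>1$, then also
$$
 \sup_{x,t}\|H(x,t,\cdot)\|_{L^{p'}(S)}<\infty.
$$
\end{lemma}

\begin{proof}
Let $\kappa:=b_2-b_1$. The points $x$ and $t$ cut $[0,1]$ into at most three intervals $J$. By~\eqref{eq:G0}, on each of them $(G_0)_{jk}(x,s,\l)\,(G_0)_{lm}(s,t,\l)=\gamma e^{i(b_l-b_k)\l s}$ with $\gamma$ independent of $s$. Since $Q$ is off-diagonal, only $k\ne l$ contributes to $H$. Hence each entry of $H(x,t,\l)$ is a sum of at most six terms
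\begin{equation} \label{eq:term}
 \gamma\int_Jq(s)e^{\pm i\kappa\l s}\,ds, \qquad q\in\{Q_{12},Q_{21}\}, \qquad
 |\gamma e^{\pm i\kappa\l s}|\le K^2 \ \text{ on } J.
\end{equation}
Changing $q$ by $\varepsilon$ in the $L^1$-norm changes such a term by at most $K^2\varepsilon$. If $q$ is the indicator of an interval, the term has modulus at most $2K^2/(\kappa|\l|)$. The first claim follows, because step functions are dense in $L^1$.

On $S$ we have $|\gamma|\le K^2e^{\kappa h}$. On the line $\Im\l=\eta$, $|\eta|\le h$, the integral in~\eqref{eq:term} is a rescaled Fourier transform of $q(s)e^{\mp\kappa\eta s}\mathbf 1_J(s)$, and this function has $L^p$-norm at most $e^{\kappa h}\|q\|_p$. By the Hausdorff--Young inequality, the $L^{p'}$-norm of the integral on that line is bounded independently of $J$ and $\eta$. Integration in $\eta$ gives the second claim.
\end{proof}

Choose $\rho$ such that $\|Q\|_1\|H\|_\infty\le\frac12$ on $\Omega_\rho:=\{\l\in\Omega:|\l|\ge\rho\}$.

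\begin{lemma} \label{lem:R}
For $\l\in\Omega_\rho$ the resolvent $R_Q(\l):=(L_U(Q)-\l)^{-1}$ exists, is compact, and is bounded uniformly in $\l$. The function $\delta(\l):=\|R_Q(\l)-R_0(\l)\|$ tends to $0$ as $\l\to\infty$ in $\Omega_\rho$. If $p>1$, then $\delta\in L^{p'}(S\cap\Omega_\rho)$.
\end{lemma}

\begin{proof}
Multiplication by $H=G_0\circ G_0$ at least halves the norm of a kernel. Therefore the series
$$
 G:=G_0-G_0\circ G_0+G_0\circ G_0\circ G_0-\cdots
$$
converges, $\|G\|_\infty\le K_1$ on $\Omega_\rho$ for some constant $K_1$, and
\begin{equation} \label{eq:G}
 G=G_0-G_0\circ G, \qquad G-G_0=-H+H\circ G.
\end{equation}
For $f\in\fH$ put $y(x)=\int_0^1G(x,t)f(t)\,dt$. The first identity gives $y(x)=\int_0^1G_0(x,t)(f-Qy)(t)\,dt$, so $y\in\dom L_U(Q)$ and $(L_U(Q)-\l)y=f$. If instead $(L_U(Q)-\l)y=0$, then $y(x)=-\int_0^1G_0(x,t)Q(t)y(t)\,dt$. Iterating once, we get $\|y\|_\infty\le\|H\|_\infty\|Q\|_1\|y\|_\infty$, whence $y=0$. Thus $R_Q(\l)$ exists and has the bounded kernel $G$.

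By the second identity in~\eqref{eq:G},
$$
 |(G-G_0)(x,t,\l)|\le|H(x,t,\l)|+K_1\int_0^1|H(x,s,\l)|\,|Q(s)|\,ds.
$$
So $\delta(\l)\to0$ by Lemma~\ref{lem:H}. For $p>1$, the same lemma and Minkowski's inequality bound $(G-G_0)(x,t,\cdot)$ in $L^{p'}(S\cap\Omega_\rho)$ uniformly in $x,t$. Since $p'\ge2$,
$$
 \delta(\l)^{p'}\le\Bigl(\iint|G-G_0|^2\,dx\,dt\Bigr)^{p'/2}\le\iint|G-G_0|^{p'}\,dx\,dt,
$$
and it remains to integrate in $\l$.
\end{proof}

For large $n$ we have $\cA_n\subset\Omega_\rho$. For such $n$, let $P_n$ be the Riesz projection of $L_U(Q)$ for the disc $\bD_n$.

\begin{proposition} \label{prop:proj}
\textbf{(i)} The root vectors of $L_U(Q)$ are complete in $\fH$.

\textbf{(ii)} There is $n_0$ such that $P_n$ has rank one for $n\ge n_0$, only finitely many eigenvalues of $L_U(Q)$ lie outside $\bigcup_{n\ge n_0}\bD_n$, and
$$
 \{\|P_n-P_n^0\|\}_{n\ge n_0}\in(\ell^p)^*.
$$
\end{proposition}

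\begin{proof}
\textbf{(i)} Let $g$ be orthogonal to all root vectors, and let $f\in\fH$. Then $F(\l):=(R_Q(\l)f,g)$ is entire. It is bounded on $\Omega_\rho$, hence on all of $\bC$ by the maximum principle in the discs $\bD_n$. So $F$ is constant and $(R_Q(\l)^2f,g)=F'(\l)=0$.

The domain of $L_U(Q)$ is dense, since it contains $\Phi\varphi$ for all $\varphi\in C_0^\infty((0,1);\bC^2)$, where $\Phi$ is a fundamental matrix of $\cL y=0$. Thus $R_Q(\l)$ has dense range, and so does $R_Q(\l)^2$. Therefore $g=0$.

\textbf{(ii)} For large $n$, both $P_n$ and $P_n^0$ can be computed on any circle $|\l-\mu_n|=s$ with $s\in[r,2r]$. Averaging over $s$ gives
$$
 \|P_n-P_n^0\|\le\frac1{2\pi r}\int_{\cA_n}\delta.
$$
By Lemma~\ref{lem:R} this tends to $0$, so $P_n$ has rank one for large $n$. If $p>1$, H\"older's inequality and the disjointness of the annuli yield
$$
 \sum_{n\ge n_0}\|P_n-P_n^0\|^{p'}\le\mathrm{const}\cdot\int_{S\cap\Omega_\rho}\delta^{p'}<\infty.
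$$
Finally, the spectrum is discrete and avoids $\Omega_\rho$, so only finitely many eigenvalues lie outside the discs $\bD_n$, $n\ge n_0$.
\end{proof}

\section{Bari $c_0$-property for the unperturbed operator} \label{sec:c0}

The next lemma is the key to the necessity of self-adjointness.

\begin{lemma} \label{lem:rec}
For every $m$ there are unitary operators $W_k$ in $\fH$ and indices $n_k\to\infty$ such that $\|W_k^*P_{n_k}^0W_k-P_m^0\|\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
By compactness of the torus, the points $(e^{ib_1t},e^{ib_2t})$ converge along a real sequence $t_k$, which we may thin out so that $\tau_k:=t_{k+1}-t_k\to+\infty$. Then
$$
 e^{ib_1\tau_k}\to1, \qquad e^{ib_2\tau_k}\to1.
$$
The functions $\Delta_0$ and $N_\pm$ are polynomials in $e_1,e_2$. Hence $\Delta_0(\l+\tau_k)\to\Delta_0(\l)\ne0$ and $N_\pm(\l+\tau_k)\to N_\pm(\l)$ uniformly on the circle $\partial\bD_m$. In particular, for large $k$ the shifted circle contains no eigenvalues.

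Let $W_k$ be multiplication by the unitary matrix $e^{i\tau_kxB}$. By~\eqref{eq:G0}, the operator $W_k^*R_0(\l+\tau_k)W_k$ has the kernel
$$
 \frac{i}{\Delta_0(\l+\tau_k)}\,E(x,\l)\,N_\pm(\l+\tau_k)\,E(-t,\l)\,B.
$$
This converges to $G_0(x,t,\l)$ uniformly in $x,t\in[0,1]$ and $\l\in\partial\bD_m$. Integrating over $\partial\bD_m$, we obtain $W_k^*\Pi_kW_k\to P_m^0$ in norm, where $\Pi_k$ is the Riesz projection of $L_U(0)$ for the disc $\bD_m+\tau_k$.

As $P_m^0\ne0$, this disc contains an eigenvalue $\mu_{n_k}$ for large $k$. It contains no other, since its diameter is $2r$. Thus $\Pi_k=P_{n_k}^0$, and $n_k\to\infty$ because $\tau_k\to\infty$.
\end{proof}

\begin{proposition} \label{prop:c0}
If $\|P_n^0-(P_n^0)^*\|\to0$ as $n\to\infty$, then $L_U(0)$ is self-adjoint.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rec}, every $P_m^0$ has rank one and is self-adjoint. So $P_m^0=(\cdot,\psi_m)\psi_m$ with a unit eigenvector $\psi_m$. These vectors are mutually orthogonal, because $P_m^0\psi_n=0$ for $n\ne m$. They are complete by Proposition~\ref{prop:proj}(i) with $Q=0$. Since $P_m^0$ commutes with $L_U(0)$,
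$$
 (L_U(0)y,\psi_m)=\mu_m(y,\psi_m), \qquad y\in\dom L_U(0).
$$
Take $y\in C_0^\infty((0,1);\bC^2)$ not orthogonal to $\psi_m$. Integration by parts turns the left-hand side into $(y,\mu_m\psi_m)$, so $\mu_m$ is real. Consequently $(L_U(0)y,y)=\sum_m\mu_m|(y,\psi_m)|^2$ is real for all $y\in\dom L_U(0)$. Thus $L_U(0)$ is symmetric, and Lemma~\ref{lem:sa} applies.
\end{proof}

\section{The proof of the main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{lem:sa} gives (iii)$\Leftrightarrow$(iv), and (ii)$\Rightarrow$(i) is trivial.

Let $\{f_j\}$ be any normalized system of root vectors of $L_U(Q)$. It is complete by Proposition~\ref{prop:proj}(i). Write the Riesz projection of each eigenvalue as $\sum_j(\cdot,g_j)f_j$, the sum being over the $f_j$ in its root subspace. The vectors $g_j$ so defined are biorthogonal to the $f_j$, so the system is also minimal.

Membership in $(\ell^p)^*$ is not affected by rearranging a sequence or by dropping finitely many terms. By Proposition~\ref{prop:proj}(ii), we may therefore discard finitely many pairs $f_j,g_j$ and number the others so that
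$$
 P_n=(\cdot,g_n)f_n, \qquad n\ge n_0.
$$
The vector $v_n:=g_n-f_n$ is orthogonal to the unit vector $f_n$, and
$$
 P_n-P_n^*=(\cdot,v_n)f_n-(\cdot,f_n)v_n.
$$
This operator has norm $\|v_n\|$. Hence $\|f_n-g_n\|=\|P_n-P_n^*\|$, and so
\begin{equation} \label{eq:final}
 \Bigl|\,\|f_n-g_n\|-\|P_n^0-(P_n^0)^*\|\,\Bigr|\le2\|P_n-P_n^0\|, \qquad n\ge n_0.
\end{equation}
By Proposition~\ref{prop:proj}(ii), the right-hand sides form a sequence in $(\ell^p)^*\subset c_0$.

\textbf{(iii)$\Rightarrow$(ii).} If $L_U(0)$ is self-adjoint, then $P_n^0=(P_n^0)^*$, and~\eqref{eq:final} gives $\{\|f_n-g_n\|\}\in(\ell^p)^*$.

\textbf{(i)$\Rightarrow$(iii).} If $\{\|f_n-g_n\|\}\in(\ell^p)^*$ for some system, then~\eqref{eq:final} gives $\|P_n^0-(P_n^0)^*\|\to0$. By Proposition~\ref{prop:c0}, $L_U(0)$ is self-adjoint.
\end{proof}

\begin{remark}
The proof also measures the failure of the Bari property. By Lemma~\ref{lem:rec}, every term of the sequence $\{\|P_n^0-(P_n^0)^*\|\}$ is a subsequential limit of that sequence. Together with~\eqref{eq:final}, this shows that for all strictly regular conditions~\eqref{eq:cond} and all off-diagonal $Q\in\LL{1}$,
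$$
 \limsup_{n\to\infty}\|f_n-g_n\|=\sup_m\|P_m^0-(P_m^0)^*\|.
$$
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL}
G.D.~Birkhoff, R.E.~Langer, The boundary problems and developments associated with a system of ordinary linear differential equations of the first order, Proc. Amer. Acad. Arts Sci. 58 (1923), 49--128.

\bibitem{DM10}
P.~Djakov, B.~Mityagin, Bari--Markus property for Riesz projections of 1D periodic Dirac operators, Math. Nachr. 283 (2010), 443--462.

\bibitem{DM12}
P.~Djakov, B.~Mityagin, Unconditional convergence of spectral decompositions of 1D Dirac operators with regular boundary conditions, Indiana Univ. Math. J. 61 (2012), 359--398.

\bibitem{GK}
I.C.~Gohberg, M.G.~Krein, Introduction to the Theory of Linear Nonselfadjoint Operators, Amer. Math. Soc., Providence, 1969.

\bibitem{K}
T.~Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, Berlin, 1976.

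\bibitem{Lev}
B.Ya.~Levin, Distribution of Zeros of Entire Functions, Amer. Math. Soc., Providence, 1964.

\bibitem{L}
A.A.~Lunyov, Criterion of Bari basis property for $2\times2$ Dirac-type operators with strictly regular boundary conditions, arXiv:2202.11148 (2022).

\bibitem{LM16}
A.A.~Lunyov, M.M.~Malamud, On the Riesz basis property of root vectors system for $2\times2$ Dirac type operators, J. Math. Anal. Appl. 441 (2016), 57--103.

\bibitem{LM20}
A.A.~Lunyov, M.M.~Malamud, Stability of spectral characteristics and Bari basis property of boundary value problems for $2\times2$ Dirac type systems, arXiv:2012.11170 (2020).

\bibitem{LM22}
A.A.~Lunyov, M.M.~Malamud, Stability of spectral characteristics of boundary value problems for $2\times2$ Dirac type systems. Applications to the damped string, J. Differential Equations 313 (2022), 633--742.

\bibitem{MO}
M.M.~Malamud, L.L.~Oridoroga, On the completeness of root subspaces of boundary value problems for first order systems of ordinary differential equations, J. Funct. Anal. 263 (2012), 1939--1980.

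\bibitem{SaSa}
A.M.~Savchuk, I.V.~Sadovnichaya, Riesz basicity with parentheses for Dirac system with summable potential, arXiv:1502.01481 (2015).

\bibitem{SS}
A.M.~Savchuk, A.A.~Shkalikov, The Dirac operator with complex-valued summable potential, Math. Notes 96 (2014), 777--810.

\end{thebibliography}

\end{document}
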